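\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\RR{\mathbb{R}}\def\PP{\mathbb{P}}\def\QQ{\mathbb{Q}}\def\EE{\mathbb{E}}
\def\WW{\mathbb{W}_2}\def\ep{\varepsilon}\def\mm{\mathfrak{m}}
\def\HH{\mathscr{H}}\def\CC{\mathcal{C}}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Sharp Large Deviations from the Averaged Process for Multi-Scale McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{145mm}
{\bf Abstract.} We study the probability that the slow component of a fully coupled multi-scale McKean-Vlasov SDE separates from the averaged diffusion, without requiring the slow noise to vanish. Let $\ep$ be the ratio of the time scales and let the slow noise be periodic and non-degenerate. Firstly, we prove that separations of small fixed size are exponentially rare in $1/\ep$ if and only if the noise vector fields commute. Secondly, under a non-degeneracy condition on the holonomy of these fields, we show that their probability is $\exp\{-(1+o(1))\log^2(1/\ep)/(8V)\}$ and identify the constant $V$. The formula extends to deviations of vanishing size and to vanishing noise. Thirdly, we find the threshold in the combined mean field and averaging limit: all $N$ particles follow their averaged paths when $\log N/\log^2(1/\ep)$ has a limit below $1/(8V)$, and this fails when the limit is above $1/(8V)$. The proofs combine the Poisson equation with extremal norms and controlled loops.

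\vspace{3mm}{\bf Keywords:} Large deviations; Averaging principle; McKean-Vlasov equation; Multi-scale; Poisson equation; Holonomy
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Consider $N$ particles, each with a slow and a fast coordinate, which interact through the empirical measure $\mu^N_t$ of the slow coordinates:
\begin{equation}\label{part}
\left\{\begin{aligned}
dX^{N,i}_t&=b(X^{N,i}_t,\mu^N_t,Y^{N,i}_t)dt+\sqrt\delta\,\sigma(X^{N,i}_t,\mu^N_t)dW^{1,i}_t,\\
dY^{N,i}_t&=\frac1\ep f(X^{N,i}_t,\mu^N_t,Y^{N,i}_t)dt+\frac1{\sqrt\ep}g(X^{N,i}_t,\mu^N_t,Y^{N,i}_t)dW^{2,i}_t.
\end{aligned}\right.
\end{equation}
Here $\delta,\ep\in(0,1]$, the Brownian motions are independent, and all particles start from $(x_0,y_0)\in\RR^n\times\RR^m$. The mean field limit is the multi-scale McKean-Vlasov SDE
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX_t&=b(X_t,\mu_t,Y_t)dt+\sqrt\delta\,\sigma(X_t,\mu_t)dW^1_t,&X_0&=x_0,\\
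dY_t&=\frac1\ep f(X_t,\mu_t,Y_t)dt+\frac1{\sqrt\ep}g(X_t,\mu_t,Y_t)dW^2_t,&Y_0&=y_0,
\end{aligned}\right.
\end{equation}
where $\mu_t=\mathscr L_{X_t}$ and $W^1,W^2$ have dimensions $d_1,d_2$. Let $\nu^{x,\mu}$ be the invariant measure of the fast equation with $(x,\mu)$ frozen, and put $\bar b(x,\mu)=\int b(x,\mu,y)\nu^{x,\mu}(dy)$. The averaged equation is
\begin{equation}\label{av}
d\bar X_t=\bar b(\bar X_t,\bar\mu_t)dt+\sqrt\delta\,\sigma(\bar X_t,\bar\mu_t)dW^1_t,\qquad\bar X_0=x_0,\quad\bar\mu_t=\mathscr L_{\bar X_t}.
\end{equation}

For $\delta=1$, R\"ockner, Sun and Xie \cite{RSX} proved that $X-\bar X$ is of order $\sqrt\ep$ in mean square. Hong, Li, Liu and Sun \cite{HLLS} identified the weak limit $Z$ of $(X-\bar X)/\sqrt\ep$. They pointed out that this leaves open the probability of a deviation of order one from the averaged process, that is, the size of
\[
\pi_{\delta,\ep}(a):=\PP\Big(\sup_{t\le T}|X_t-\bar X_t|\ge a\Big).
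\]
They then proved a large deviation principle (LDP) for $X$ when $\delta\to0$ and $\ep/\delta\to0$.

Later work treats moderate deviations \cite{HLL}, and super-linear kernels with dependence on the law of the fast process \cite{HHLY}. These results share a restriction with the distribution independent theory \cite{DS,KS,Puh}: the slow noise vanishes, so the limiting dynamics is deterministic. For slow noise of fixed intensity there is an LDP for the empirical measure of a multi-scale particle system \cite{BS}, and there are concentration inequalities for time averages \cite{Pep}. We know of no earlier result that identifies the speed of decay of $\pi_{1,\ep}(a)$ for general multiplicative noise.

\subsection*{Large deviations from the averaged process}

The fast process runs for a time $T/\ep$, so one expects $\pi_{1,\ep}(a)$ to be exponentially small in $1/\ep$. Our first aim is to decide when this is true. For periodic non-degenerate noise, it holds for all $a>0$ exactly when the columns of $\sigma$ commute as vector fields (Theorem \ref{T2}).

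Our second aim is to find the rate in the non-commuting case. Under a non-degeneracy condition on the holonomy of these fields, Theorem \ref{T3} gives
\begin{equation}\label{main}
\log\pi_{\delta,\ep}(a)=-(1+o(1))\,\frac{\log^2\big(a\sqrt{\delta/\ep}\big)}{2\delta V}
\qquad\text{as }a\sqrt{\delta/\ep}\to\infty,\quad a\le a_0.
\end{equation}
Here $V=\int_0^T\Lambda(\bar\mu_t)^2dt$ is computed at the limiting value of $\delta$, and $\Lambda(\mu)$ is the largest rate, per unit length of control, at which the columns of $\sigma(\cdot,\mu)$ can pull two nearby points apart. Formula \eqref{main} covers both $\delta=1$ and the small noise regime of \cite{HLLS}.

The mechanism is as follows. The fast noise creates an error of size $s$ at a cost of order $s^2/\ep$. The slow noise then multiplies this error by $e^r$ at the cost $r^2/(2\delta V)$, by driving both processes many times around a loop. The cheapest combination has $s\approx\sqrt{\ep/\delta}$.

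\subsection*{Combined mean field and averaging limit}

The limits $N\to\infty$ and $\ep\to0$ for related systems were studied in \cite{BS,DGP,GP} at the level of laws and empirical measures. Our third aim is to determine how many particles can be replaced by their averaged paths simultaneously. For commuting noise the condition is $\ep\log N\to0$. In the setting of \eqref{main} there is instead a sharp transition at $\log N=\log^2(1/\ep)/(8V)$ (Theorem \ref{T4}).

Several of our tools come from earlier work. We use the Poisson equation method \cite{PV} in the form of \cite{HLLS,RSX}, and Khasminskii's freezing argument \cite{Kha}. The straightening of commuting fields goes back to Doss and Sussmann \cite{Doss,Sus}. Growth of derivative flows is the subject of the theory of moment Lyapunov exponents \cite{AOP,BaS}, and its description by parallel transport is in \cite{ELL}. Lemma \ref{gauge} adapts the extremal norms of Rota and Strang \cite{RS}, and Lemma \ref{BW} is a version of the Berger--Wang formula \cite{BW}.

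\medskip
Section 2 contains the assumptions and the results. Section 3 proves the general bounds and the commutativity criterion. Section 4 proves \eqref{main} and the particle threshold. Three deterministic lemmas are placed in Section 5. The horizon $T$ is fixed, and the positive constants $c,C$ never depend on $\delta,\ep,a,N$.

\section{Main results}

\subsection{Main framework}

Let $\mathscr P_2$ be the space of probability measures on $\RR^n$ with finite second moment, $\WW$ the Wasserstein distance, and $\partial_\mu$ the Lions derivative. We write $\sigma_1,\dots,\sigma_{d_1}$ for the columns of $\sigma$ and $\rho(P)$ for the spectral radius of a matrix $P$. The next three conditions are assumed throughout.

\medskip\noindent{\bf A1.} The maps $b,\sigma,f,g$ are Lipschitz, and for some $\gamma>0$,
\[
2\langle f(x,\mu,y)-f(x,\mu,y'),y-y'\rangle+5\|g(x,\mu,y)-g(x,\mu,y')\|_{HS}^2\le-\gamma|y-y'|^2.
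\]

\noindent{\bf A2.} For $F\in\{b,\sigma,f,g\}$, the first and second derivatives in $(x,y)$, together with $\partial_\mu F(z)$ and $\partial_z\partial_\mu F(z)$, are bounded and uniformly continuous. They are H\"older continuous in $y$, uniformly in the other variables, and $\|\partial_\mu\partial_yF\|_{L^2(\mu)}$ is bounded.

\medskip\noindent{\bf A3.} The maps $\sigma$, $g$ and $f(\cdot,\cdot,0)$ are bounded.

\medskip
Let $\mathcal L_2(x,\mu)$ be the generator of the frozen equation $dY=f(x,\mu,Y)dt+g(x,\mu,Y)dW^2$. We use the following known result.

\begin{proposition}[{\cite[Proposition 4.1]{RSX}, \cite[Proposition 3.1]{HLLS}}]\label{poisson}
The equation $-\mathcal L_2\Phi=b-\bar b$ has a solution $\Phi(x,\mu,y)$ with the following properties. The functions $\Phi$, $\partial_x\Phi$, $\partial^2_{xx}\Phi$ and the $L^2(\mu)$-norms of $\partial_\mu\Phi$, $\partial_z\partial_\mu\Phi$ are bounded by $C(1+|x|+|y|+\mu(|\cdot|^2)^{1/2})$. The function $\partial_y\Phi$ is bounded and Lipschitz in $(x,\mu,y)$.
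\end{proposition}

It is also shown in these papers that $\bar b$ is Lipschitz and that the It\^o formula of \cite[Theorem 7.1]{BLPR} applies to $\Phi(X_t,\mu_t,Y_t)$. Set
\[
\mathcal G=\partial_y\Phi\,g,\qquad\Sigma(x,\mu)=\int\mathcal G\mathcal G^*(x,\mu,y)\,\nu^{x,\mu}(dy).
\]
The function $\mathcal G$ is bounded and Lipschitz, and $\Sigma$ is the covariance in the central limit theorem of \cite{HLLS}. Some results need the following further conditions.

\medskip\noindent{\bf A4.} The matrix $\Sigma_0:=\Sigma(x_0,\mu_0)$ is invertible.

\medskip\noindent{\bf A5.} We have $\sigma\sigma^*\ge cI$ and $\sup_x|\bar b(x,\mu_0)|<\infty$.

\medskip
Under {\bf A5} we put $\sigma^+=\sigma^*(\sigma\sigma^*)^{-1}$. Let $\Gamma$ be the group of all $k\in\RR^n$ with $\sigma(\cdot+k,\cdot)=\sigma$. We call $\sigma$ \emph{periodic} if $\Gamma$ contains a lattice of full rank. The other coefficients need not be periodic.

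A \emph{control} is a function $u\in L^\infty([0,1];\RR^{d_1})$, and its length is $\ell(u)=\int_0^1|u_r|dr$. For fixed $\mu$, let $\varphi^u_r$ be the flow of $\dot x_r=\sigma(x_r,\mu)u_r$, and let $\varphi^u=\varphi^u_1$. Controls can be concatenated, reversed, and reparametrized to have constant speed. In particular, the maps $\varphi^u$ form a group.

\begin{definition}
A \emph{loop} for $\mu$ is a nonzero control $u$ with $\varphi^u(x_0)\in x_0+\Gamma$. Its \emph{holonomy} is the Jacobian matrix $P_u=\partial\varphi^u(x_0)$. The holonomies form a group $\HH(\mu)$. We define
\[
\lambda(\mu)=\sup_{u\text{ loop}}\frac{\log\rho(P_u)}{\ell(u)},\qquad
\Lambda(\mu)=\lim_{\ell\to\infty}\frac1\ell\log\sup_{x\in\RR^n,\ \ell(u)\le\ell}\|\partial\varphi^u(x)\|.
\]
\end{definition}

By submultiplicativity of the operator norm, the limit exists and is an infimum. Iterating a loop shows that $0\le\lambda\le\Lambda\le C$. Interpolation between the Lipschitz bound in $\mu$ and the $C^2$ bound in $x$ gives
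\begin{equation}\label{interp}
\sup_x\|\partial_x\sigma(x,\mu)-\partial_x\sigma(x,\mu')\|\le C\,\WW(\mu,\mu')^{1/2}.
\end{equation}
Hence $\Lambda$ is upper semicontinuous. Under {\bf A5}, the path of a loop for $\mu$ is also traced by a nearby loop for any nearby $\mu'$. Thus $\lambda$ is lower semicontinuous.

\subsection{Exponential decay and commutativity}

The first theorem holds for all values of the parameters and allows degenerate slow noise.

\begin{theorem}\label{T1}
For all $\delta,\ep,a\in(0,1]$,
\begin{equation}\label{univ}
\pi_{\delta,\ep}(a)\le C\exp\Big\{-\frac c\delta\log^2\big(1+a\sqrt{\delta/\ep}\big)\Big\}.
\end{equation}
If {\bf A4} holds, then also $\pi_{\delta,\ep}(a)\ge e^{-Ca^2/\ep}$ whenever $C\sqrt\ep\le a\le c$.
\end{theorem}

\begin{remark}
Let $\delta,\ep\to0$. If $\ep/\delta\to0$, then \eqref{univ} shows that $X$ and $\bar X$ are exponentially equivalent at speed $1/\delta$. For our coefficients, the LDP of \cite{HLLS} therefore follows from the single-scale LDP \cite{LSZZ}. Under {\bf A4}, exponential equivalence fails in every other regime.
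\end{remark}

\begin{theorem}\label{T2}
Assume {\bf A4} and {\bf A5}, let $\sigma$ be periodic, and fix $\delta\in(0,1]$.

(i) If the fields $\sigma_1(\cdot,\bar\mu_t),\dots,\sigma_{d_1}(\cdot,\bar\mu_t)$ commute for every $t\le T$, then
\[
e^{-Ca^2/\ep}\le\pi_{\delta,\ep}(a)\le Ce^{-ca^2/\ep}\qquad\text{for }C\sqrt\ep\le a\le c.
\]

(ii) Otherwise there is $a_1>0$ such that $\lim_{\ep\to0}\ep\log\pi_{\delta,\ep}(a)=0$ for all $a\in(0,a_1]$.
\end{theorem}

\subsection{Log-normal large deviations}

Fix $\delta_0\in[0,1]$, and let $\mm_t$ be the law of the solution of \eqref{av} with $\delta=\delta_0$.

\medskip\noindent{\bf A6.} We have $\lambda(\mm_t)>0$ for every $t\le T$, and one of the following holds:
\begin{itemize}
\item[(a)] $\HH(\mm_t)$ acts irreducibly on $\RR^n$ for every $t\le T$;
\item[(b)] $\sigma(x,\mu)=\varsigma(\mu)\hat\sigma(x)$ with a scalar function $\varsigma>0$.
\end{itemize}

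The following is our main result.

\begin{theorem}\label{T3}
Assume {\bf A4}--{\bf A6}. There is $a_0>0$ such that, along every sequence of parameters with
\[
\delta\to\delta_0,\qquad a\le a_0,\qquad L:=\log\big(a\sqrt{\delta/\ep}\big)\to\infty,
\]
we have
\[
-\frac1{2\int_0^T\lambda(\mm_t)^2dt}\le\liminf\frac\delta{L^2}\log\pi_{\delta,\ep}(a)
\le\limsup\frac\delta{L^2}\log\pi_{\delta,\ep}(a)\le-\frac1{2\int_0^T\Lambda(\mm_t)^2dt}.
\]
If $\sigma$ is periodic, then $\lambda=\Lambda$, and \eqref{main} holds with $V=\int_0^T\Lambda(\mm_t)^2dt$. The upper bound needs only {\bf A1}--{\bf A3} and the boundedness of $\bar b(\cdot,\mu_0)$.
\end{theorem}

\begin{example}
Let $n=m=d_1=d_2=2$, and let $F_1,F_2,F_3$ be smooth periodic potentials. Take
\[
b=-\nabla F_1(x)-\nabla F_2*\mu(x)+y,\qquad f=-y-\nabla F_3*\mu(x),\qquad g=I.
\]
Then $\Phi=-f$ and $\Sigma=I$. Let $\sigma=\varsigma(\mu)R(x_1)$, where $R(x_1)$ is the rotation by the angle $x_1$ and $\varsigma(\mu)=2+\int\cos z_1\,\mu(dz)$. The linearized control equation is $\dot z=z_1(-\dot x_2,\dot x_1)$, which gives $\Lambda\le\varsigma$. Motion along $-e_2$ gives $\lambda\ge\varsigma$. Thus, for small fixed $a$,
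\[
\log\pi_{1,\ep}(a)\sim-\frac{\log^2(1/\ep)}{8\int_0^T(2+\EE\cos\bar X_{t,1})^2dt}.
\]
For $\sigma=\mathrm{diag}(1,2+\sin x_1)$ the columns do not commute, but $\Lambda=0$. In that case $\log^2(1/\ep)\ll-\log\pi_{1,\ep}(a)\ll1/\ep$.
\end{example}

\begin{remark}
(i) For $n\ge2$ and a fixed measure, irreducibility and $\lambda>0$ hold on an open dense set of periodic elliptic $\sigma$ (Lemma \ref{generic}). They persist for nearby measures. In the commuting case, and in the intermediate case of the example, we do not identify an exact constant.

(ii) In the periodic case with $\delta=1$, the limit $Z$ of \cite{HLLS} satisfies
\[
\log\PP(\|Z\|_\infty\ge R)\sim-\log^2R/(2V),\qquad R\to\infty.
\]
Indeed, choose points $R^-\in[R/2,R]$ and $R^+\in[R,2R]$ that are not atoms of $\|Z\|_\infty$. Choose $\ep\le(a_0/2R)^2$ so that $\pi_{1,\ep}(R^\pm\sqrt\ep)$ is within $e^{-R}$ of $\PP(\|Z\|_\infty\ge R^\pm)$, and apply Theorem \ref{T3}. The central limit approximation therefore gives the correct logarithmic asymptotics up to deviations of order one.
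\end{remark}

\subsection{Combined mean field and averaging limit}

Let $\delta=1$, and let $\bar X^i$ solve \eqref{av} with the noise $W^{1,i}$. Put
\[
E_{N,\ep}=\max_{i\le N}\sup_{t\le T}|X^{N,i}_t-\bar X^i_t|.
\]

\begin{theorem}\label{T4}
Assume {\bf A4} and {\bf A5}. Let $\sigma$ be periodic, let $g$ be independent of $y$, and let $N\to\infty$, $\ep\to0$.

(i) In the commuting case of Theorem \ref{T2}, $E_{N,\ep}\to0$ in probability if and only if $\ep\log N\to0$.

(ii) Suppose that {\bf A6} holds with $\delta_0=1$ and that $\log N/\log^2(1/\ep)\to\theta\in[0,\infty]$. If $\theta>1/(8V)$, then $\PP(E_{N,\ep}\ge a_0/2)\to1$. If $\theta<1/(8V)$, then $E_{N,\ep}\to0$ in probability. If $0<\theta<1/(8V)$, then
\[
\frac{\log E_{N,\ep}}{\log\ep}\longrightarrow\frac12-\sqrt{2V\theta}\qquad\text{in probability.}
\]
\end{theorem}

\section{Proof of the exponential estimates}

We first collect estimates that remain valid after a change of measure. We then correct $X-\bar X$ by the solution of the Poisson equation and prove Theorems \ref{T1} and \ref{T2}. We repeatedly use the following inequality, for a real continuous local martingale with $M_0=0$ and $\langle M\rangle_T\le v$:
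\begin{equation}\label{mart}
\PP\Big(\sup_{t\le T}M_t\ge r\Big)\le e^{-r^2/(2v)}.
\end{equation}

\subsection{A priori estimates}

Fix $p_0\in(0,1]$ so small that, for $p\in\RR^n$ with $|p|\le p_0$, the drift $f^p=f+g\mathcal G^*p$ satisfies {\bf A1} with $\gamma/2$ in place of $\gamma$. Let $\Sigma(x,\mu,p)$ be the mean of $\mathcal G\mathcal G^*(x,\mu,\cdot)$ under the invariant measure of the frozen equation with drift $f^p$. Write
\[
G_t=\mathcal G(X_t,\mu_t,Y_t),\qquad K_t=1+|X_t|+|Y_t|.
\]

A \emph{tilt} consists of a bounded progressively measurable process $U$ and a deterministic function $p_t$ with $|p_t|\le p_0$. It defines a measure $\QQ\sim\PP$ under which
\[
B^1=W^1-\frac1{\sqrt\delta}\int_0^\cdot U_tdt,\qquad B^2=W^2-\frac1{\sqrt\ep}\int_0^\cdot G_t^*p_tdt
\]
are independent Brownian motions. Under $\QQ$, both $X$ and $\bar X$ gain a drift $\sigma U$, and $f$ is replaced by $f^{p_t}$. The measures $\mu_t$ and $\bar\mu_t$ always denote laws under $\PP$.

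\begin{lemma}\label{girs}
If $\int_0^T(|U_t|^2/\delta+|G_t^*p_t|^2/\ep)dt\le\mathcal E$ for a constant $\mathcal E$, and $\QQ(A)\ge\varrho>0$, then
\[
\PP(A)\ge\frac\varrho2\exp\big(-\mathcal E/2-\sqrt{2\mathcal E/\varrho}\big).
\]
\end{lemma}
\begin{proof}
We have $d\PP/d\QQ=\exp(-M_T-\langle M\rangle_T/2)$ for a $\QQ$-martingale with $\langle M\rangle_T\le\mathcal E$. By Chebyshev's inequality, $\QQ(|M_T|>\sqrt{2\mathcal E/\varrho})\le\varrho/2$.
\end{proof}

\begin{lemma}\label{mom}
If $U=0$, then $\sup_{t\le T}\EE^\QQ K_t^r\le C_r$ for all $r\ge1$. For every tilt and every $k\ge C(1+\|U\|_\infty)$,
\[
\QQ\Big(\sup_{t\le T}K_t\ge k\Big)\le C\ep^{-1}e^{-ck^2}.
\]
\end{lemma}
\begin{proof}
We have $\langle f^p,y\rangle\le C-c|y|^2$, and $g$ is bounded. Hence, for small $c_1>0$, the tilted frozen generator applied to $e(y)=\exp(c_1|y|^2)$ is at most $C-e(y)$. It follows that $\EE^\QQ e(Y_t)\le C$ and that $e(Y_t)+C(T-t)/\ep$ is a nonnegative supermartingale. This gives both bounds for $Y$.

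Gronwall's lemma under $\PP$ now bounds the moments of $\mu_t$, so $|b(X_t,\mu_t,Y_t)|\le CK_t$. Under $\QQ$ we obtain
\[
\sup_{t\le T}|X_t|\le C\Big(1+\|U\|_\infty+\int_0^T|Y_t|dt+\sup_{t\le T}\Big|\int_0^t\sigma(X_r,\mu_r)dB^1_r\Big|\Big).
\]
Since $\sigma$ is bounded, \eqref{mart} finishes the proof.
\end{proof}

\begin{lemma}\label{erg}
The function $\Sigma(x,\mu,p)$ is bounded and Lipschitz. If $U=0$, $t+h\le T$ and $\omega=\sup_{t\le r\le t+h}|p_r-p_t|$, then
\[
\EE^\QQ\Big\|\frac1h\int_t^{t+h}G_rG_r^*dr-\Sigma(X_t,\mu_t,p_t)\Big\|\le C\big(\sqrt h+\omega+\sqrt{\ep/h}\big).
\]
\end{lemma}
\begin{proof}
Let $\hat Y$ start from $Y_t$ at time $t$ and solve the tilted fast equation, driven by $B^2$, with the parameters frozen at $(X_t,\mu_t,p_t)$. By Lemma \ref{mom}, $\EE^\QQ|X_r-X_t|^2+\WW(\mu_r,\mu_t)^2\le Ch$. Dissipativity gives
\[
\ep\frac d{dr}\EE^\QQ|Y_r-\hat Y_r|^2\le-c\,\EE^\QQ|Y_r-\hat Y_r|^2+C(h+\omega^2).
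\]
Replacing $G_rG_r^*$ by $\mathcal G\mathcal G^*(X_t,\mu_t,\hat Y_r)$ therefore costs at most $C(\sqrt h+\omega)$.

The same computation for two frozen equations shows that the invariant measure is $\WW$-Lipschitz in $(x,\mu,p)$ and attracts exponentially fast. The first fact shows that $\Sigma$ is Lipschitz. The second shows that the bounded process $F_r=\mathcal G\mathcal G^*(X_t,\mu_t,\hat Y_r)-\Sigma(X_t,\mu_t,p_t)$ satisfies
\[
\|\EE^\QQ[F_{r'}\mid\mathscr F_r]\|\le C(1+|\hat Y_r|)e^{-c(r'-r)/\ep},\qquad r'\ge r.
\]
Expanding the square gives $\EE^\QQ\|\int_t^{t+h}F_rdr\|^2\le C\ep h$.
\end{proof}

\subsection{Construction of the auxiliary process}

Define the corrected error
\[
D_t=X_t-\bar X_t+\ep\Phi(X_t,\mu_t,Y_t).
\]
By It\^o's formula and Proposition \ref{poisson}, there is a process with $|A_t|\le CK_t^2$ such that
\begin{equation}\label{ito}
d(X_t+\ep\Phi)=[\bar b(X_t,\mu_t)+\ep A_t]dt+\sqrt\delta\,(I+\ep\partial_x\Phi)\sigma(X_t,\mu_t)dW^1_t+\sqrt\ep\,G_tdW^2_t.
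\end{equation}
Subtract \eqref{av}. Lemma \ref{mom} and Gronwall's lemma give
\begin{equation}\label{laws}
\WW(\mu_t,\bar\mu_t)^2\le\EE|X_t-\bar X_t|^2\le C\ep.
\end{equation}
Consequently
\begin{equation}\label{D}
dD_t=\alpha_tdt+\sqrt\delta\,[\sigma(\bar X_t+D_t,\bar\mu_t)-\sigma(\bar X_t,\bar\mu_t)+q_t]dW^1_t+\sqrt\ep\,G_tdW^2_t,
\end{equation}
where
\[
|\alpha_t|\le C(|D_t|+\sqrt\ep+\ep K_t^2),\quad\|q_t\|\le C(\sqrt\ep+\ep K_t),\quad|D_t-X_t+\bar X_t|\le C\ep K_t.
\]
In particular $|D_0|\le C\ep$. For $s\in[\sqrt\ep,1]$, let $\tau_s=\inf\{t:\ep K_t^2\ge s\}$. Then
\begin{equation}\label{stop}
|\alpha_t|\le C(|D_t|+s),\qquad\|q_t\|+|D_t-X_t+\bar X_t|\le C\sqrt\ep\qquad\text{for }t<\tau_s.
\end{equation}
Since $\ep^{-1}\le(s/\ep)^2$, Lemma \ref{mom} gives
\begin{equation}\label{tau}
\PP(\tau_s\le T)\le Ce^{-cs/\ep}.
\end{equation}

The next lemma creates a small error in a prescribed direction.

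\begin{lemma}\label{seed}
Assume {\bf A4} and let $\kappa>0$. For every sufficiently small $h>0$ there is $c_h>0$ with the following property. Let $|e|=1$ and $\sqrt\ep/c_h\le s\le c_h$. Take $p_t=(s/h)\Sigma_0^{-1}e\,\mathbf 1_{[0,h]}(t)$, and let $U=0$ on $[0,h]$. Then
\[
\QQ\big(|D_h-se|\le\kappa s,\ |\bar X_h-x_0|\le\kappa\big)\ge\frac34,\qquad
\frac1\ep\int_0^T|G_t^*p_t|^2dt\le\frac{Cs^2}{h\ep}.
\]
\end{lemma}
\begin{proof}
The last term of \eqref{D} equals $G_tG_t^*p_tdt+\sqrt\ep\,G_tdB^2_t$. Gronwall's lemma gives $\EE^\QQ|D_t|^2\le Cs^2$ for $t\le h$. Hence
\[
\EE^\QQ\Big|D_h-\int_0^hG_tG_t^*p_tdt\Big|\le C(s\sqrt h+\sqrt\ep).
\]
Lemma \ref{erg} then yields
\[
\EE^\QQ|D_h-se|\le Cs\big(\sqrt h+s/h+\sqrt{\ep/h}+\sqrt\ep/s\big).
\]
Also $\EE^\QQ|\bar X_h-x_0|\le C\sqrt h$. Choose $h$ small, then $c_h$ small, and use Markov's inequality. The second claim holds because $G$ is bounded.
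\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Apply It\^o's formula to $R_t=\frac12\log(1+|D_t|^2/s^2)$. By \eqref{D} and \eqref{stop}, before $\tau_s$ we have $R_t\le C+M_t$, where $\langle M\rangle_T\le C(\delta+\ep/s^2)$.

Fix a large constant $A$ and suppose that $a\ge As$. If $|X-\bar X|$ reaches $a$ before $\tau_s$, then $|D|$ reaches $a/2$, and so $M$ reaches $\frac12\log(a/s)$. By \eqref{mart} and \eqref{tau},
\[
\pi_{\delta,\ep}(a)\le\exp\Big\{-\frac{c\log^2(a/s)}{\delta+\ep/s^2}\Big\}+Ce^{-cs/\ep}.
\]
Put $z=a\sqrt{\delta/\ep}$ and note that $\delta^{-1}\log^2(1+z)\le a^2/\ep$. Thus \eqref{univ} is trivial for $a<A\sqrt\ep$, and we assume $a\ge A\sqrt\ep$. If $z<A$, take $s=a/A$; both terms are then at most $Ce^{-ca^2/\ep}$. If $z\ge A$, take $s=\sqrt{\ep/\delta}$ and use $s/\ep\ge z/\delta$. In both cases \eqref{univ} follows.

For the lower bound, apply Lemma \ref{seed} with $\kappa=1/2$, $s=4a$ and $U=0$. In the stated range $\ep$ is small, so Lemma \ref{mom} gives $\QQ(\tau_{\sqrt\ep}\le T)\le1/4$. By \eqref{stop}, $\QQ(|X_h-\bar X_h|\ge a)\ge1/2$. Lemma \ref{girs} completes the proof. \qed

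\subsection{Proof of Theorem \ref{T2}}

{\bf Step 1: The commuting case.} Fix $t$ and omit $\bar\mu_t$ from the notation. Commutativity gives $\partial\varphi^u\,\sigma=\sigma\circ\varphi^u$. By ellipticity the maps $\varphi^u$ act transitively, so $\ker\sigma(x)$ does not depend on $x$. The orthogonal projection $\sigma^+\sigma$ is therefore independent of $x$.

Regard a row $\omega$ of $\sigma^+$ as a one-form. The functions $\omega(\sigma_k)$ are constant, so $d\omega(\sigma_j,\sigma_k)=-\omega([\sigma_j,\sigma_k])=0$. Hence $\sigma^+(\cdot,\bar\mu_t)=\partial_x\Psi_t$ for a map $\Psi_t:\RR^n\to\RR^{d_1}$ with $\Psi_t(0)=0$. Its $x$-derivatives of orders one to three are bounded. By {\bf A2} and the It\^o formula for flows of measures, $\sigma(x,\bar\mu_t)$ has a bounded continuous $t$-derivative. Thus $\partial_t\Psi_t$ is Lipschitz in $x$.

Put $\Xi_t=\Psi_t(\bar X_t+D_t)-\Psi_t(\bar X_t)$. There is $a_2>0$ such that $|D_t|\le C|\Xi_t|$ when $|D_t|\le a_2$. Before $\tau_s$, the drift of $\Xi$ is bounded by $C(|D_t|+s)$. Because $\sigma^+\sigma$ is independent of $x$, the martingale part of $\Xi$ is
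\[
M=\int_0^\cdot\sigma^+(\bar X_t+D_t,\bar\mu_t)\big(\sqrt\delta\,q_tdW^1_t+\sqrt\ep\,G_tdW^2_t\big).
\]
Its quadratic variation up to $\tau_s$ is at most $C\ep$. Until $\tau_s$, and while $|D|\le a_2$, Gronwall's lemma gives $|D_t|\le C_1(s+\sup_{r\le t}|M_r|)$. Take $s=a/(4C_1)$. Then \eqref{mart}, \eqref{stop} and \eqref{tau} give the upper bound in (i). The lower bound is part of Theorem \ref{T1}.

\medskip
{\bf Step 2: A perturbed averaged equation.} Suppose that the fields fail to commute at time $t_0$. By continuity we may assume $0<t_0<T$. Take $h<t_0$, a small vector $p$, and the tilt $U=0$, $p_t=(1-t/h)_+\,p$. Let $X^p$ start from $x_0$ and solve
\[
dX^p_t=[\bar b(X^p_t,\bar\mu_t)+\Sigma(X^p_t,\bar\mu_t,p_t)p_t]dt+\sqrt\delta\,\sigma(X^p_t,\bar\mu_t)dW^1_t.
\]
The $\QQ$-law of $(X^p,\bar X)$ does not depend on $\ep$. Lemma \ref{erg}, applied on intervals of length $\sqrt\ep$, shows that
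\[
\int_0^t[G_rG_r^*-\Sigma(X_r,\mu_r,p_r)]p_r\,dr\longrightarrow0
\]
in $L^1(\QQ)$, uniformly in $t$. These integrals are bounded, so they also converge in $L^2(\QQ)$. By \eqref{ito}, \eqref{laws} and Gronwall's lemma, $\EE^\QQ|X_t-X^p_t|^2\to0$. Lemma \ref{girs} now gives
\begin{equation}\label{impl}
\liminf_{\ep\to0}\ep\log\pi_{\delta,\ep}(a_1)\ge-C|p|^2\quad\text{if }\QQ(|X^p_t-\bar X_t|>a_1)>0\text{ for some }t\le T.
\end{equation}
It remains to verify this condition for one $a_1>0$ and arbitrarily small $p$.

\medskip
{\bf Step 3: Separation.} By the support theorem \cite{SV}, the support of $(X^p,\bar X)$ contains the solutions of its Stratonovich equation with $dW^1$ replaced by any bounded control. Let $(x^p,x^0)$ be the solution with zero control. Since $\Sigma$ is Lipschitz,
\[
\Big|x^p_h-x^0_h-\frac h2\Sigma_0p\Big|\le Ch|p|(\sqrt h+|p|).
\]
Fix $h$ small. The continuous map $F(p)=(2/h)\Sigma_0^{-1}(x^p_h-x^0_h)$ then satisfies $|F(p)-p|\le|p|/2$ near $0$. By Brouwer's theorem, every small $v$ equals $F(p)$ for some $|p|\le2|v|$. On $[h,t_0]$ both paths follow the same flow of homeomorphisms. Thus $x^p_{t_0}-x^0_{t_0}$ can be made equal to any small vector $z$, with $p\to0$ as $z\to0$.

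Apply Lemma \ref{rigid} with $\mu=\bar\mu_{t_0}$ and $x_*=x^0_{t_0}$. It gives $a_1>0$, vectors $z_j\to0$ and controls $u_j$ such that
\[
|\varphi^{u_j}(x_*+z_j)-\varphi^{u_j}(x_*)|\ge2a_1.
\]
Choose $p^j\to0$ with $x^{p^j}_{t_0}=x_*+z_j$. Starting at time $t_0$, run the control $u_j/\sqrt\delta$ compressed into an interval of length $\Delta$. As $\Delta\to0$, the drift and the variation of $\bar\mu_t$ become negligible, so the final distance exceeds $a_1$. Hence \eqref{impl} applies to $p^j$ for all large $j$. Letting $j\to\infty$ proves (ii). \qed

\section{Proof of the log-normal large deviations}

Until Subsection \ref{Spart} we work along a sequence as in Theorem \ref{T3}. Then $\ep\to0$, $L\le\log(1/\ep)$, and Gronwall's lemma gives $\sup_t\WW(\bar\mu_t,\mm_t)\to0$.

\subsection{Extremal norms and the upper bound}

For a function $\psi(x,z)$, let $\mathcal D^\mu\psi\in\RR^{d_1}$ be the vector with components
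\[
\langle\sigma_k(x,\mu),\nabla_x\psi\rangle+\langle\partial_x\sigma_k(x,\mu)z,\nabla_z\psi\rangle.
\]

\begin{lemma}\label{gauge}
If $w>\Lambda(\mu)$, there is a smooth function $\psi$ on $\RR^n\times(\RR^n\setminus\{0\})$ such that $|\mathcal D^\mu\psi|\le w$ and $\psi(x,rz)=\psi(x,z)+\log r$ for $r>0$. The function $\psi$ and each of its derivatives are bounded on $\{|z|=1\}$.
\end{lemma}
\begin{proof}
Take $w'\in(\Lambda(\mu),w)$ and set
\[
\psi_0(x,z)=\sup_u\big\{\log|\partial\varphi^u(x)z|-w'\ell(u)\big\}.
\]
Controls longer than a fixed constant do worse than $u=0$. Hence $\psi_0$ is bounded and Lipschitz on $\{1/2\le|z|\le2\}$. Concatenation gives
\[
\psi_0(\varphi^v(x),\partial\varphi^v(x)z)\le\psi_0(x,z)+w'\ell(v).
\]
Taking small constant controls $v$, we find $|\mathcal D^\mu\psi_0|\le w'$ at every point of differentiability.

Let $\psi(x,z)$ be the average of $\psi_0(x+hx',z+h|z|z')$ against a smooth probability density in $(x',z')$ supported in the unit ball. This function has the required smoothness and scaling. The coefficients of $\mathcal D^\mu$ are Lipschitz on $\{|z|\le2\}$, so $|\mathcal D^\mu\psi|\le w'+Ch$. Choose $h$ small.
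\end{proof}

\begin{proposition}\label{upper}
The upper bound of Theorem \ref{T3} holds with $a_0=1$.
\end{proposition}
\begin{proof}
Let $w$ be continuous with $w(t)>\Lambda(\mm_t)$ on $[0,T]$. By upper semicontinuity, $\int w^2$ can be taken arbitrarily close to $\int\Lambda(\mm_t)^2dt$. Lemma \ref{gauge}, \eqref{interp} and compactness give a finite partition of $[0,T]$ into intervals $I_i$, and functions $\psi_i$, such that eventually
\[
|\mathcal D^{\bar\mu_t}\psi_i|\le w(t)\qquad\text{for }t\in I_i.
\]

Put $s=L\sqrt{\ep/\delta}=aLe^{-L}$. Let $\chi$ be smooth, with $0\le\chi'\le1$, $\chi=0$ on $(-\infty,0]$ and $\chi(v)=v-1$ for $v\ge2$. For $t\in I_i$ define
\[
R_t=\chi\big(\psi_i(\bar X_t,D_t)-\log s\big),
\]
with $R_t=0$ when $D_t=0$. We stop at $\tau_s$ or when $|D|$ reaches $a/L$, whichever comes first.

The derivatives in It\^o's formula vanish unless $|D_t|\ge cs$, and each derivative in $z$ contributes a factor $O(1/|D_t|)$. By \eqref{D}, \eqref{stop} and the boundedness of $\bar b(\cdot,\bar\mu_t)$, the drift of $R$ is bounded. So are its jumps at the partition points. The coefficient of $dW^1$ has norm at most
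\[
\sqrt\delta\,\big(w(t)+C|D_t|+C\sqrt\ep/s\big)\le\sqrt\delta\,\big(w(t)+C/L\big).
\]
The coefficient of $dW^2$ has norm at most $C\sqrt\ep/s=C\sqrt\delta/L$. Thus $R_t\le C+M_t$, where $\langle M\rangle_T\le\delta(\int w^2+o(1))$.

If $|X-\bar X|$ reaches $a$ before $\tau_s$, then $|D|$ reaches $a/L$. At that time $R\ge L-2\log L-C$. By \eqref{mart} and \eqref{tau},
\[
\pi_{\delta,\ep}(a)\le\exp\Big\{-\frac{(1+o(1))L^2}{2\delta\int w^2}\Big\}+Ce^{-cs/\ep}.
\]
The last term is negligible because $s/\ep\ge e^L/\delta$.
\end{proof}

\subsection{Construction of the controls}

From now on we assume {\bf A4}--{\bf A6}, and all loops have constant speed. The next lemma shows that running a loop quickly multiplies $D$ by its holonomy.

\begin{lemma}\label{block}
Let $u$ be a loop for a measure $\mm$, with length $\ell$ and holonomy $P$, and let $\kappa>0$. There is $\eta\in(0,1)$, called a \emph{tolerance}, with the following property. Let $[t,t+\Delta]\subset[0,T]$ be an interval on which $p=0$, and suppose that $\Delta\le\eta$ and $\WW(\bar\mu_t,\mm)\le\eta$. On the event
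\begin{equation}\label{ready}
\mathrm{dist}(\bar X_t,x_0+\Gamma)\le\eta,\qquad\sqrt\ep/\eta\le|D_t|\le\eta,
\end{equation}
there is an $\mathscr F_t$-measurable choice of $U$ on this interval, with $|U|\le(1+\kappa)\ell/\Delta$, for which the following holds. With conditional $\QQ$-probability at least $1-\Delta^2$, either $\tau_{\sqrt\ep}\le t+\Delta$ or
\begin{equation}\label{done}
\mathrm{dist}(\bar X_{t+\Delta},x_0+\Gamma)\le\Delta^{1/4},\qquad|D_{t+\Delta}-PD_t|\le\kappa|D_t|.
\end{equation}
\end{lemma}
\begin{proof}
Constants in this proof may depend on the loop. Let $\xi_r=\varphi^u_r(x_0)$ and $J_r=\partial\varphi^u_r(x_0)$. Write $\bar X_t=x_0+k+e$ with $k\in\Gamma$ and $|e|\le\eta$. Define
\[
\xi'_r=\xi_r+k+(1-r)e,\qquad
u'_r=u_r+\sigma^+(\xi'_r,\bar\mu_t)\big[\dot\xi'_r-\sigma(\xi'_r,\bar\mu_t)u_r\big].
\]
Then $|u'-u|\le C\eta$, $\dot\xi'=\sigma(\xi',\bar\mu_t)u'$, $\xi'_0=\bar X_t$ and $\xi'_1\in x_0+\Gamma$. We take $U_{t+\Delta r}=u'_r/\Delta$.

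Put $\zeta_r=D_{t+\Delta r}/|D_t|$. Stop at $\tau_{\sqrt\ep}$ or when $|\zeta|$ reaches $1+\sup_r\|J_r\|$. The $\QQ$-martingale parts of $\bar X_{t+\Delta r}$ and $\zeta_r$ then have quadratic variation at most $C\Delta$. By \eqref{mart}, both stay below $\Delta^{1/3}$ in norm, except with probability $Ce^{-c\Delta^{-1/3}}\le\Delta^2$. We work on this event.

Since $\WW(\bar\mu_{t+\Delta r},\bar\mu_t)\le C\sqrt\Delta$, Gronwall's lemma gives $|\bar X_{t+\Delta r}-\xi'_r|\le C\Delta^{1/3}$. By \eqref{interp}, \eqref{D}, \eqref{stop} and \eqref{ready}, the drift of $\zeta$ in the variable $r$ is
\[
\sum_ju^j_r\,\partial_x\sigma_j(\xi_r,\mm)\zeta_r+O(\eta^{1/4}).
\]
A second use of Gronwall's lemma gives $|\zeta_r-J_r\zeta_0|\le C\eta^{1/4}$. For small $\eta$, the stopping level for $|\zeta|$ is not reached, and \eqref{done} follows.
\end{proof}

We call such an interval, with this choice of $U$, a \emph{block}. Two facts of linear algebra allow us to chain blocks together.

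\medskip\noindent\emph{Cones.} Let $\rho=\rho(P)>1$. Split $\RR^n=E^+(P)\oplus E^-(P)$ into the spectral subspaces for the eigenvalues of modulus $\rho$ and for the remaining ones. Write $z=z^++z^-$ accordingly. Given $\beta\in(0,1/2]$, the Jordan form provides a norm $\|\cdot\|_P$ and $\kappa\in(0,\beta]$ such that the cone $\CC=\{z\ne0:\|z^-\|_P\le\|z^+\|_P\}$ has the following property. If $z\in\CC$ and $|\tilde z-Pz|\le\kappa|z|$, then
\begin{equation}\label{cone}
\tilde z\in\CC,\qquad\rho^{1-\beta}\|z^+\|_P\le\|\tilde z^+\|_P\le\rho^{1+\beta}\|z^+\|_P.
\end{equation}
Moreover, if $z\notin E^-(P)$, then $P^kz$ lies in the interior of $\CC$ for large $k$.

\medskip\noindent\emph{Transfers.} Let $\mathcal K$ be a compact set of unit vectors, and let $\CC$ be a finite union of such cones. Suppose that each $z\in\mathcal K$ is sent into the interior of $\CC$ by an element of $\HH(\mm)$. By compactness, finitely many loops suffice, with a uniform margin $\kappa$. Lemma \ref{block} then gives a single block, chosen according to the direction of $D_t$, which brings any direction in $\mathcal K$ into $\CC$. It changes $|D|$ by a factor bounded above and below. We call it a \emph{transfer}. If $\HH(\mm)$ is irreducible and $\CC$ is the cone of some $P\in\HH(\mm)$, then $\mathcal K$ can be the whole sphere, because no nonzero orbit lies in $E^-(P)$.

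\subsection{Proof of Theorem \ref{T3}}

By Proposition \ref{upper} and Lemma \ref{BW}, only the lower bound remains. We amplify the error by nearly optimal loops while it tends to zero, and we finish with loops fixed in advance.

\medskip
{\bf Step 1: The final loops and the constant $a_0$.} Let
\[
E_0=\bigcap\{E^-(P):P\in\HH(\mm_T),\ \rho(P)>1\}.
\]
This is a proper $\HH(\mm_T)$-invariant subspace, and finitely many holonomies $P_j^*$ already give the same intersection. Let $\CC^*$ be the union of their cones for $\beta=1/2$. Let $\eta^*$ be a common tolerance for their loops, with the $\kappa$ of \eqref{cone}. Set $a_0=\eta^*/2$.

Every $z\notin E_0$ is sent into the interior of $\CC^*$ by a power of some $P^*_j$. In case (a) of {\bf A6} we have $E_0=\{0\}$, and we fix now a transfer from the whole sphere into $\CC^*$.

\medskip
{\bf Step 2: The main loops.} Take $\beta<\min(1/4,T/2)$ so small that, for $t\ge T-\beta$, $\WW(\mm_t,\mm_T)$ is less than half of every tolerance in Step 1. By lower semicontinuity there is a continuous $w$ with
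\[
0<w(t)<\lambda(\mm_t),\qquad\int_0^Tw^2dt\ge\int_0^T\lambda(\mm_t)^2dt-C\beta.
\]
For each $t_*$ choose a loop for $\mm_{t_*}$ whose rate $\log\rho(P)/\ell$ exceeds $w(t_*)$, and form its cone with parameter $\beta$. In case (a), choose also a transfer from the whole sphere into this cone. For $t$ near $t_*$, the rate exceeds $w(t)$ and $\WW(\mm_t,\mm_{t_*})$ is less than half of the tolerances of these loops.

By compactness, $[0,T-\beta]$ splits into finitely many consecutive intervals $I_i$, each inside one such neighbourhood. Denote the corresponding holonomy, length, rate and cone by $P_i,\ell_i,w_i,\CC_i$.

In case (b), the group $\HH(\mu)$ does not depend on $\mu$, and a change of $\mu$ only rescales lengths. We take $w=(1-\beta)\lambda(\mm_t)$ and use the same holonomy $P$ and the same cone $\CC$ for all $i$. No transfers are then needed between the $I_i$. Since $E_0\subset E^-(P)$, the cone $\CC$ does not meet $E_0$. So there is a transfer from $\CC$ into $\CC^*$, which we realize by loops for $\mm_{T-\beta}$.

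\medskip
{\bf Step 3: The tilt.} Apply Lemma \ref{seed} with a unit vector $e\in E^+(P_1)$ and
\[
s=\sqrt{L\ep/\delta}=a\sqrt Le^{-L}.
\]
Note that $s\to0$ and $s/\sqrt\ep\to\infty$. Take $\kappa\le1/2$ below the tolerance of the first loop, and so small that $|D_h-se|\le\kappa s$ implies $D_h\in\CC_1$. Take $h<\min(\beta,|I_1|)$ and remove $[0,h]$ from $I_1$. Then
\[
S:=\sum_iw_i^2|I_i|\ge\int_0^T\lambda(\mm_t)^2dt-C\beta.
\]
Divide $I_i$ into blocks of equal length. In case (a) with $i\ge2$, the first block is a transfer into $\CC_i$. The other blocks run the $i$-th loop, and their number is
\[
n_i=\Big\lceil\frac{(1-2\beta)L\,w_i|I_i|}{S\ell_i}\Big\rceil.
\]

Divide $[T-\beta,T]$ into $n^*+1$ equal blocks, where $n^*=\lceil8\beta L/\min_j\log\rho(P_j^*)\rceil$. The first is the transfer into $\CC^*$. The others run the loop of that $P_j^*$ whose cone was entered. We switch $U$ off for good as soon as $|D|\ge2a$ at the end of a block, or as soon as the event of Lemma \ref{seed}, \eqref{ready} or \eqref{done} fails.

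\medskip
{\bf Step 4: The probability of success.} Suppose that the event of Lemma \ref{seed} occurs and that \eqref{done} holds in each block used. We have
\[
\sum_in_i\log\rho(P_i)=\sum_in_i\ell_iw_i=(1-2\beta)L+O(1).
\]
By induction and \eqref{cone}, at all block endpoints in $[h,T-\beta]$,
\[
cs\le|D|\le Cse^{(1-\beta)L}=Ca\sqrt Le^{-\beta L}.
\]
All block lengths are of order $1/L$. Hence \eqref{ready} holds at each of these endpoints when $L$ is large. Again by \eqref{cone}, $|D_{T-\beta}|\ge ae^{-3\beta L}$.

In the last $n^*$ blocks, \eqref{ready} holds as long as $|D|\le2a$, because $2a\le\eta^*$. Running all of them would multiply $|D|$ by at least $ce^{4\beta L}$. So $|D|$ reaches $2a$. If $\tau_{\sqrt\ep}>T$, then \eqref{stop} shows that $|X-\bar X|$ reaches $a$.

There are $O(L)$ blocks, and the exceptional event of Lemma \ref{block} has probability $O(L^{-2})$ for each. Since $\|U\|_\infty=O(L)=o(\ep^{-1/4})$, Lemma \ref{mom} gives $\QQ(\tau_{\sqrt\ep}\le T)\to0$. Therefore $\QQ(\sup_t|X_t-\bar X_t|\ge a)\ge1/2$ eventually.

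\medskip
{\bf Step 5: The cost.} Each transfer contributes $O(L)$ to $\int|U|^2dt$. The main loops contribute at most
\[
(1+\beta)^2\sum_i\frac{(n_i\ell_i)^2}{|I_i|}+O(L)\le\frac{L^2}S+O(L).
\]
The final loops contribute at most $C^*\beta L^2+O(L)$, where $C^*$ does not depend on $\beta$. By Lemma \ref{seed}, the tilt of $W^2$ costs $O(s^2/\ep)=O(L/\delta)$. Lemma \ref{girs} gives
\[
\liminf\frac\delta{L^2}\log\pi_{\delta,\ep}(a)\ge-\frac1{2S}-\frac{C^*\beta}2.
\]
Letting $\beta\to0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{T4}}\label{Spart}

Let $(X^i,Y^i)$ solve \eqref{sys} with the noises of the $i$-th particle. These processes are independent. Let $\tilde\mu^N_t$ be the empirical measure of the $X^i_t$. All moments of $\mu_t$ are bounded uniformly in $t$ and $\ep$. The concentration inequality of \cite[Theorem 2]{FG} therefore gives, with $\alpha=1/(n+5)$,
\[
\sup_{t\le T}\EE\,\WW(\tilde\mu^N_t,\mu_t)^r\le C_rN^{-\alpha r}\qquad\text{for all }r\ge2.
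\]
Since $g$ does not depend on $y$, It\^o's formula, {\bf A1} and Young's inequality give
\[
\ep\frac d{dt}\EE|Y^{N,i}_t-Y^i_t|^r\le-c\,\EE|Y^{N,i}_t-Y^i_t|^r+C_r\EE\big[|X^{N,i}_t-X^i_t|^r+\WW(\mu^N_t,\mu_t)^r\big].
\]
By exchangeability, $\EE\,\WW(\mu^N_t,\tilde\mu^N_t)^r\le\EE|X^{N,i}_t-X^i_t|^r$. Insert these bounds in the slow equation. The Burkholder-Davis-Gundy inequality and Gronwall's lemma yield
\[
\EE\sup_{t\le T}|X^{N,i}_t-X^i_t|^r\le C_rN^{-\alpha r},
\]
uniformly in $\ep$. Take $r>2/\alpha$ and use a union bound. With probability tending to one, $E_{N,\ep}$ is then within $N^{-\alpha/2}$ of $\tilde E=\max_i\sup_t|X^i_t-\bar X^i_t|$. By independence,
\[
\PP(\tilde E<a)=(1-\pi_{1,\ep}(a))^N.
\]

Part (i) now follows from Theorem \ref{T2}(i). For (ii), take $a=\ep^\beta$ with $0<\beta<1/2$, or take a fixed $a\le a_0$ and put $\beta=0$. Theorem \ref{T3} gives
\[
\frac{\log(N\pi_{1,\ep}(a))}{\log^2(1/\ep)}\longrightarrow\theta-\frac{(1/2-\beta)^2}{2V}.
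\]
So $\PP(\tilde E<a)$ tends to $1$ when this limit is negative, and to $0$ when it is positive. If $\theta>0$, then $N^{-\alpha/2}$ is smaller than every power of $\ep$. All claims follow. \qed

\section{Appendix}

In this section $\mu$ is fixed and omitted, and $\sigma$ is periodic with $\sigma\sigma^*\ge cI$. There is then a constant $\ell_0$ such that any point can be steered to any other point, modulo $\Gamma$, by a control of length at most $\ell_0$.

\subsection{Non-commuting fields separate nearby points}

\begin{lemma}\label{rigid}
Suppose that the $\sigma_k$ do not commute, and let $x_*\in\RR^n$. Then there are $a_1>0$, vectors $z_j\to0$ and controls $u_j$ with $|\varphi^{u_j}(x_*+z_j)-\varphi^{u_j}(x_*)|\ge2a_1$.
\end{lemma}
\begin{proof}
Otherwise the group $\{\varphi^u\}$ is equicontinuous at $x_*$. Maps given by controls of length at most $\ell_0$ are uniformly bi-Lipschitz. Composing with them, we see that the group is uniformly equicontinuous on $\RR^n$.

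Let $\mathcal B$ be the Banach space of continuous $\Gamma$-periodic maps $\RR^n\to\RR^n$, modulo constants. The maps $v\mapsto(\mathrm{id}+v)\circ\varphi^u-\mathrm{id}$ form a group of affine isometries of $\mathcal B$. By the Arzel\`a--Ascoli theorem, the orbit of $0$ has compact closed convex hull. An equicontinuous group of affine maps of a compact convex set has a common fixed point (Kakutani's theorem, \cite[Theorem 5.11]{Rud}). Hence there is a continuous map $F$, with $F-\mathrm{id}$ periodic, such that $F\circ\varphi^u-F$ is constant for every $u$.

In particular, $F$ changes at a constant rate $c_k\in\RR^n$ along the flow of $\sigma_k$. Near any point, the flows of $n$ independent columns give $C^2$ coordinates in which $F$ is affine. Thus $F\in C^2$ and $\partial F\,\sigma_k=c_k$.

It follows that the range of $\partial F(x)$ is the span of the $c_k$, for every $x$. The mean of $\partial F$ over a period cell is $I$, so this span is $\RR^n$ and $\partial F(x)$ is invertible. Finally,
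\[
\partial F\,[\sigma_j,\sigma_k]=\sigma_j(\sigma_kF)-\sigma_k(\sigma_jF)=0.
\]
So the fields commute, a contradiction.
\end{proof}

\subsection{Equality of the two growth rates}

\begin{lemma}\label{BW}
We have $\lambda=\Lambda$.
\end{lemma}
\begin{proof}
Choose a basis in which all elements of $\HH$ are block upper triangular, with irreducible diagonal blocks. Consider one diagonal block $P\mapsto\hat P$, and let $\mathcal A$ be the algebra spanned by the matrices $\hat P$.

The form $\mathrm{tr}(AB)$ is non-degenerate on $\mathcal A$. Indeed, its kernel $\mathcal I$ is an ideal whose elements satisfy $\mathrm{tr}A^k=0$ for all $k\ge1$, so $\mathcal I$ is nilpotent. The ranges of its elements therefore span a proper invariant subspace, which must be zero.

Hence there are finitely many holonomies $Q_j$ such that $\|A\|\le C\max_j|\mathrm{tr}(A\hat Q_j)|$ on $\mathcal A$. For every loop $u$ this gives
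\begin{equation}\label{diag}
\|\hat P_u\|\le C\max_j\rho(P_uQ_j)\le Ce^{\lambda\ell(u)}.
\end{equation}

Now take a point $x$ and a control $u$ of length at most $k\in\mathbb N$. Cut $u$ into $k$ pieces of length at most one. Join the endpoints of each piece to $x_0+\Gamma$ by controls of length at most $\ell_0$, using one such control for each division point. This gives holonomies $P_1,\dots,P_k$ with $\|\partial\varphi^u(x)\|\le C\|P_k\cdots P_1\|$. The joining controls cancel in products, so $P_j\cdots P_i$ comes from a loop of length at most $j-i+1+2\ell_0$.

Write each $P_i$ as a block diagonal matrix plus a strictly block upper triangular one, and expand $P_k\cdots P_1$. Terms with $n$ or more strictly triangular factors vanish. There are at most $(k+1)^n$ other terms, and by \eqref{diag} each has norm at most $Ce^{\lambda k}$. Thus $\Lambda\le\lambda$.
\end{proof}

\subsection{Genericity of the holonomy condition}

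\begin{lemma}\label{generic}
Let $n\ge2$. Among the elliptic $\mathbb Z^n$-periodic maps $\sigma\in C^2$, those with $\HH$ irreducible and $\lambda>0$ contain an open dense set.
\end{lemma}
\begin{proof}
Take two small triangles that meet only at their common vertex $x_0$. Traverse each along a piecewise linear path $\xi$ with the control $u=\sigma^+(\xi)\dot\xi$. The holonomies $(P_1,P_2)$ depend continuously on $\sigma$ in the $C^1$ topology. The pairs that generate the full matrix algebra and have $|\det P_1|\ne1$ form an open dense set, and they give irreducibility and $\lambda>0$. It is therefore enough to show that $\sigma\mapsto(P_1,P_2)$ is an open map.

Let $\xi_r$ be an interior point of an edge, and let $B$ be a matrix with $B\dot\xi_r=0$. Perturb $\sigma$ periodically in the direction $\phi(x)B(x-\xi_r)u_r^*$, where $\phi\ge0$ is a bump function at $\xi_r$. This leaves $\sigma$ unchanged on both triangles. As the bump shrinks, the normalized derivative of the holonomy $P$ of this triangle tends to $PJ_r^{-1}BJ_r$, where $J_r=\partial\varphi^u_r(x_0)$. The other holonomy does not change.

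Let $r$ approach a corner other than $x_0$ from either side. The limits span all matrices, because every matrix is the sum of two matrices that annihilate the respective edge directions. Thus the map is a submersion on a finite-dimensional family through any given $\sigma$, and so it is open.
\end{proof}

\end{document}
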